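\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\om{\omega}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\E{\mathrm{e}}
\def\iu{\mathrm{i}}
\def\di{\,\mathrm{d}}
\def\Odr{\mathcal{O}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ff{\mathsf{f}}
\def\fg{\mathsf{g}}
\def\cF{\mathcal{F}}
\def\bF{\mathbf{F}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\allowdisplaybreaks

\title{\textbf{On the absolute continuity of the spectrum of quantum layers coupled by periodic windows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Laplacian in a three-dimensional layer with an arbitrary doubly periodic pattern of Dirichlet and Neumann conditions on its faces, the dividing curves being piecewise smooth. We prove that its spectrum is purely absolutely continuous. No symmetry or smallness is assumed, all energies are covered, and a bounded periodic potential may be added. The same holds for two Dirichlet layers of equal widths coupled by a periodic system of windows. For layers of different widths we prove it under an explicit condition which covers small windows, and, with no potential, for arbitrary windows and all but countably many widths.
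\end{abstract}

\section*{Introduction}

Two adjacent layers with hard walls, connected through openings in the common wall, form one of the basic models in the theory of quantum waveguides. A bounded opening, or window, traps the particle. P.~Exner and S.~Vugalter \cite{EV} estimated the bound state created by a small window. D.~Borisov \cite{Bo} treated a window of finite size and showed how further bound states appear as it grows. If the window is repeated periodically, the spectrum acquires a band structure. Bands and gaps were studied for small windows in \cite{Po}, \cite{BP}, and for frequently alternating boundary conditions in \cite{BC}.

A basic question about a periodic system is whether it can still trap the particle, that is, whether a band can degenerate into an eigenvalue. For Schr\"odinger operators in the whole space this was excluded by L.~Thomas \cite{Th}, and in the presence of a magnetic potential by A.~Sobolev \cite{So}. For periodic waveguides it is a long-standing problem; see the survey \cite{Ku}. Planar waveguides can be straightened by conformal or quasiconformal mappings \cite{SW}, \cite{SS}, but much less is known in dimension three. L.~Friedlander \cite{Fr1}, \cite{Fr2} proved absolute continuity under a mirror symmetry, and the lower part of the spectrum of a thin tube was treated in \cite{BDE}. A generic result for variable coefficients was recently given in \cite{Gen}. Closest to our subject are the theorems of T.~Suslina \cite{Su} and of N.~Filonov and I.~Kachkovskiy \cite{FK} on a layer with the Dirichlet, Neumann or periodic Robin condition. There the type of the condition does not change along a face, and the perturbation becomes small for large complex quasimomentum. Windows change the domain of the quadratic form, and their effect does not become small. To the best of our knowledge, the problem for periodic windows of general shape has been open.

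In the present paper we solve it for a layer with Neumann windows on one or both faces, and for two window-coupled layers of equal widths. For different widths we obtain partial results. We follow Thomas in sending the quasimomentum to complex infinity, but instead of estimating the effect of the windows we compute its limit. The limit is a chain of scalar Riemann--Hilbert problems along a ray reflected between the faces. The main work is to determine which singularities are allowed at the edges of the windows. The answer has the form of the Kutta condition of thin airfoil theory, and with it the chain has only the trivial solution.

We use the classical factorization of scalar Riemann--Hilbert problems \cite{Mu} and defect measures in the spirit of \cite{Ge}. The removal of the perturbation by a multiplicative factor in the last step is analogous to the gauge transformation in \cite{So}.

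\section{Statement of the problem and the main results}

We write points of $\R^3$ as $x=(x',x_3)$, $x'=(x_1,x_2)$, and fix a lattice $\Gamma$ of rank two in $\R^2$. Periodicity always refers to $\Gamma$ and $x'$ unless a different period is indicated. A periodic open set $\om\subseteq\R^2$ is called \emph{admissible} if near each boundary point it is the region on one side of a Lipschitz graph, and $\partial\om$ is the union of the $\Gamma$-translates of finitely many compact regular $C^2$ arcs. Corners are allowed, the components of $\om$ may be unbounded or multiply connected, and $\emptyset$, $\R^2$ are admissible. Throughout, $V\in L_\infty(\R^3)$ is real and periodic.

Let $h>0$, let $\om_0$, $\om_1$ be admissible, and let $b_0,b_1\in L_\infty(\R^2)$ be real and periodic. By $\mathcal{H}$ we denote the self-adjoint operator in the layer $\Pi:=\R^2\times(0,h)$ generated by the form
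\begin{equation*}
\int_\Pi\big(|\nabla u|^2+V|u|^2\big)\di x+\sum_{j=0,1}\int_{\om_j}b_j|u(x',jh)|^2\di x'
\end{equation*}
on the functions $u\in W_2^1(\Pi)$ with $u(x',jh)=0$ for a.e.\ $x'\notin\om_j$, $j=0,1$. Thus the Neumann or Robin condition holds on the windows $\om_j\times\{jh\}$, and the Dirichlet condition elsewhere.

\begin{theorem}\label{th1}
The spectrum of $\mathcal{H}$ is purely absolutely continuous.
\end{theorem}

The second model is that of \cite{Bo} with periodic windows. Let $0<d\leqslant\pi$ and let $\om$ be admissible. By $\mathcal{H}_{\om,d}$ we denote the operator $-\Delta+V$ whose form domain consists of the functions in $W_2^1(\R^2\times(-d,\pi))$ with zero trace on the planes $x_3=-d$, $x_3=\pi$ and on the wall $(\R^2\setminus\om)\times\{0\}$.

\begin{theorem}\label{th2}
For each admissible $\om$ the spectrum of $\mathcal{H}_{\om,\pi}$ is purely absolutely continuous.
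\end{theorem}

A vector $\gamma\in\Gamma\setminus\{0\}$ is called \emph{regular} for $\om$ if the arcs forming $\partial\om$ have non-zero curvature at all points where their tangent is parallel to $\gamma$. Such vectors always exist (Lemma~\ref{lm2.1}). Let $\theta(\gamma)$ be the supremum, over the lines parallel to $\gamma$, of the fraction of a period that lies in $\om$.

\begin{theorem}\label{th3}
Let $\om$ be admissible.
\begin{enumerate}
\item[(i)] The spectrum of $\mathcal{H}_{\om,d}$ is purely absolutely continuous if for some regular $\gamma$
\begin{equation}\label{1.1}
\min\{\pi\theta(\gamma),1\}\leqslant\sinh^2\frac{\pi d}{|\gamma|}.
\end{equation}
\item[(ii)] If $V=0$, it is purely absolutely continuous for all $d\in(0,\pi]$ outside an at most countable set.
\end{enumerate}
\end{theorem}

Condition (\ref{1.1}) holds whenever $d\geqslant0.29|\gamma|$. For any $d$ it also holds if the windows are sufficiently small copies of a fixed bounded shape, which is the regime considered in \cite{Po}.

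We do not know whether the exceptional set in (ii) is always empty. For $d\neq\pi$ the limiting Riemann--Hilbert problem is no longer scalar, and the last step in the proof of Theorems~\ref{th1},~\ref{th2} does not apply.

\section{Reduction to a problem on the boundary}

In this section we show that a degenerate band produces solutions of a family of problems on the plane. We begin with the choice of coordinates.

\begin{lemma}\label{lm2.1}
Any two admissible sets have a common regular vector. If $\gamma=(2\pi,0)$ is regular for $\om$, there are constants $J$, $C$ such that for all $y\in\R$, $\delta\in(0,1)$ the line $x_2=y$ meets $\partial\om$ in at most $J$ points per period, and the projection of $\partial\om\cap\{|x_2-y|\leqslant\delta\}$ to the circle $x_1\in\R/2\pi\Z$ is covered by $J$ intervals of length $C\delta^{1/2}$.
\end{lemma}

\begin{proof}
The tangent direction is a $C^1$ function on each arc. By Sard's theorem its critical values form a compact null set. The lattice directions are dense, so one of them is not a critical value for any arc.

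If $(2\pi,0)$ is regular, the function $x_2$ has only non-degenerate critical points on each arc. They divide the arc into finitely many pieces, and on each piece $|x_2(\sigma)-x_2(\sigma')|\geqslant c|\sigma-\sigma'|^2$, where $\sigma$ is the arc length. Modulo $\gamma$, the strip $|x_2-y|\leqslant1$ meets a bounded number of translates of these pieces. Both claims follow.
\end{proof}

We fix a regular vector $\gamma$ and, after a rotation and a dilation of $\R^3$, assume that $\gamma=(2\pi,0)$. We keep the notation for the rescaled objects, except that the widths of the upper and lower layers in the second model are now called $d_+\geqslant d_-$.

Each of our operators is a direct integral of operators with compact resolvent, obtained by replacing $\nabla_{x'}$ with $\nabla_{x'}+\iu k$ and acting on periodic functions. They form an entire family of type (B) in $k\in\mathbb{C}^2$. We use the following standard fact \cite{Th}, \cite{FS}, \cite{Ku}. \emph{The spectrum of such a direct integral fails to be purely absolutely continuous if and only if some $\lambda\in\R$ is an eigenvalue for all real $k$; in this case $\lambda$ is an eigenvalue for all complex $k$.} We shall take $k=(\frac12+\iu\tau,0)$, $\tau\to+\infty$.

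Let $\Gamma^*$ be the dual lattice. We work with quasi-periodic functions
\begin{equation*}
\vp(x')=\sum_{\xi\in\Gamma^*+(1/2,0)}\widehat\vp(\xi)\E^{\iu\xi\cdot x'}=\sum_m\vp_m(x_2)\E^{\iu mx_1},\qquad\|\vp\|^2:=\sum_\xi|\widehat\vp(\xi)|^2 .
\end{equation*}
Here $\xi=(m,p)$, and $m$ always belongs to $\Z+\frac12$. The functions $|\vp_m|$ have a common period, and $\|\vp_m\|^2$ is the mean value of $|\vp_m|^2$. A function of $\xi$ is identified with the corresponding Fourier multiplier. By $\mathfrak{B}(\om)$ we denote the set of such $\vp\in W_{2,loc}^{1/2}$ that vanish a.e.\ outside $\om$. We put
\begin{equation*}
s(\xi):=\sqrt{(m+\iu\tau)^2+p^2},\qquad a(\xi):=\RE s(\xi)>0 .
\end{equation*}
We have $a\geqslant|m|\geqslant\frac12$; see Lemma~\ref{lm3.1}. The constants in $\lesssim$, $\asymp$ are independent of $\tau$ and of the frequencies, and $\la t\ra:=1+|t|$.

\begin{lemma}\label{lm2.2}
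Suppose the spectrum of $\mathcal{H}$ is not purely absolutely continuous. Then for all large $\tau$ there are pairs $f=(f^0,f^1)\neq0$, $g=(g^0,g^1)$ in $W_{2,loc}^{1/2}$ and $r=(r^0,r^1)$ such that
\begin{gather}
\vp^j:=f^j+g^j\in\mathfrak{B}(\om_j),\qquad\psi^j:=s(f^j-g^j)+r^j\perp\mathfrak{B}(\om_j),\label{2.1}
\\
|\widehat g(\xi)|\leqslant\E^{-ha(\xi)}|\widehat f(\xi)|,\qquad\|r\|\lesssim\|f\|.\label{2.2}
\end{gather}
Moreover, $g^j=\E^{-hs}f^{1-j}$. Under the same assumption on $\mathcal{H}_{\om,d}$, relations (\ref{2.1}), (\ref{2.2}) hold with $\om_0=\om$, $\om_1=\emptyset$, $h=2d_-$, and if $d_+=d_-$, then $g^j=-\E^{-hs}f^j$.
\end{lemma}

\begin{proof}
We multiply the eigenfunction for $k=(\frac12+\iu\tau,0)$ by $\E^{\iu x_1/2}$. The result $u\neq0$ solves $(-\partial_3^2+s^2)u=(\lambda-V)u$. Its traces $\vp^j$ belong to $\mathfrak{B}(\om_j)$. The sum $\psi^j$ of its outward normal derivative and $b_j\vp^j$ annihilates $\mathfrak{B}(\om_j)$. Since $|\E^{-hs}|\leqslant\E^{-h/2}$, we can solve $f^j+\E^{-hs}f^{1-j}=\vp^j$ for $f$ and write
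\begin{equation*}
u=\E^{-sx_3}f^0+\E^{-s(h-x_3)}f^1+u_D,
\end{equation*}
where $u_D$ solves the Dirichlet problem with the right-hand side $(\lambda-V)u$. As $|\IM s^2|\geqslant\tau$, we have $\|u_D\|\lesssim\tau^{-1}\|u\|$ in $L_2$ over a cell. Hence $\|u\|\lesssim\|f\|$ for large $\tau$. The normal derivative of $u_D$ at $x_3=0$ is obtained by integrating the right-hand side against the uniformly bounded kernel $\sinh s(h-x_3)/\sinh sh$, and similarly at $x_3=h$. This gives (\ref{2.1}) with $\|r\|\lesssim\|f\|$.

For two layers we write $u=(\E^{-s|x_3|}-\E^{-s(2d_\pm-|x_3|)})f^\pm+u_D^\pm$ for $\pm x_3>0$ and put $g^\pm:=-\E^{-2d_\pm s}f^\pm$. As above, the traces and the outward derivatives at $x_3=\pm0$ are $f^\pm+g^\pm$ and $s(f^\pm-g^\pm)+r^\pm$, where $\|r^\pm\|\lesssim\|f^\pm\|$. The traces coincide and belong to $\mathfrak{B}(\om)$, while the sum of the derivatives annihilates $\mathfrak{B}(\om)$. It remains to put $f^j:=(f^++(-1)^jf^-)/\sqrt2$, and likewise for $g$ and $r$.
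\end{proof}

In Sections 3--6 we consider an arbitrary sequence $\tau\to+\infty$ of non-trivial solutions to (\ref{2.1}), (\ref{2.2}).

\section{Estimates for the symbols}

Here we collect the properties of $s$, introduce a weight, and normalize the solutions. The symbols are considered for $m\in\Z+\frac12$ and all real $p$. We denote
\begin{equation*}
\beta(p):=(\tau^2-p^2)_+^{1/2},\qquad\rho:=|m|+\big||p|-\tau\big|,\qquad\rho_+:=|m|+(|p|-\tau)_+ .
\end{equation*}
In this section and the next, a prime on a symbol indicates its value at $\xi'=(m',p')=\xi+l$.

\begin{lemma}\label{lm3.1}
The relations
\begin{gather}
a\geqslant|m|,\qquad a\beta\leqslant\tau|m|\leqslant a(\beta+a),\qquad|s-\iu\beta\sgn m|\leqslant2a,\label{3.1}
\\
|s|^2\asymp\rho(\tau+\rho),\qquad a\asymp|s|\rho_+/\rho,\qquad|\beta'-\beta|\lesssim\la l\ra^Ca\label{3.2}
\end{gather}
hold. Each of $\rho$, $\rho_+$, $|s|$, $a$ changes at most by a factor $C\la l\ra^C$ when $\xi$ is replaced by $\xi'$. If $mm'>0$, or if $|p|,|p'|\geqslant\tau$, then
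\begin{equation}\label{3.3}
|s'-s|\lesssim\la l\ra^2a/\rho_+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=a+\iu b$, so that $ab=\tau m$ and $a^2-b^2=m^2+p^2-\tau^2$. If $a<|m|$, then $|b|>\tau$, which contradicts the second identity. For $|p|\leqslant\tau$ we have $b^2-\beta^2=a^2-m^2\in[0,a^2]$, and for $|p|\geqslant\tau$ we have $|b|\leqslant a$. In both cases $\beta\leqslant|b|\leqslant\beta+a$, which proves (\ref{3.1}).

The first relation in (\ref{3.2}) follows from $s^2=(m+\iu\tau+\iu p)(m+\iu\tau-\iu p)$. If $|p|\geqslant\tau$ or $|m|\geqslant\tau$, then $|b|\leqslant a$ and $\rho\asymp\rho_+$. Otherwise $\RE s^2\leqslant|\IM s^2|$, so $|b|\asymp|s|$ and $a=\tau|m|/|b|\asymp|s||m|/\rho$. This proves the second relation. The claim on the shift follows, since $\rho$, $\rho_+$ are Lipschitz and not less than $\frac12$.

In the situation of (\ref{3.3}) the angle between $s$ and $s'$ is at most $\pi/2$. Hence $|s'-s|\leqslant|s'^2-s^2|/|s|\lesssim\la l\ra^2(\tau+\rho)/|s|\asymp\la l\ra^2a/\rho_+$. Applying this to the points $(m,p)$, $(m,p')$ and using (\ref{3.1}), we get the bound for $\beta'-\beta$.
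\end{proof}

The frequencies $|p|\approx\tau$ correspond to waves gliding along the faces. We shall suppress them by a multiplier that respects the boundary conditions. Since $\om_j$ is Lipschitz, each point of the plane has a neighbourhood $O$ for which there are a vector $v=(c,\pm1)$ and $\sigma_0>0$ such that
\begin{equation}\label{3.4}
x'+\sigma v\notin\overline{\om_j}\qquad\text{for all}\quad x'\in O\setminus\overline{\om_j},\quad0\leqslant\sigma\leqslant\sigma_0 .
\end{equation}
For each $j$ we choose finitely many such neighbourhoods whose $\Gamma$-translates cover the plane. We fix $\e>0$ such that $\pi\e+\arctan|c|\leqslant\pi/2$ for all the numbers $c$ involved, and put
\begin{equation*}
\Theta(t):=\left(\frac{\sqrt{1-t^2}}{1+\sqrt{1-t^2}}\right)^{\e},\quad\RE\sqrt{1-t^2}\geqslant0,\qquad\nu(t):=\min\{1,t/\tau\}^{\e/2}.
\end{equation*}
The function $\Theta$ is holomorphic for $\IM t>0$, and on the real axis we take its boundary values. It satisfies $|\Theta|\leqslant1$, $|\arg\Theta|\leqslant\pi\e/2$, and on $[-1,1]$ it is even and non-negative.

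\begin{lemma}\label{lm3.2}
Let $t,t'\in\R$, $D:=||t|-\tau|$, and $|t'-t|\leqslant M\eta$, where $M\geqslant1$, $\eta>0$. Then
\begin{equation}\label{3.5}
|\Theta(t/\tau)|\lesssim\nu(D),\qquad|\Theta(t'/\tau)-\Theta(t/\tau)|\lesssim M^2\frac{\eta}{\eta+D}\,\nu(\eta+D).
\end{equation}
For each of the chosen vectors $v$,
\begin{equation}\label{3.6}
A(\xi):=\RE\Big(s(\xi)\overline{\Theta(v\cdot\xi/\tau)}\Big)\geqslant0 .
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is clear. It is enough to prove the second for $M=1$, since we may then replace $\eta$ by $M\eta$. For $\eta\geqslant D/2$ it follows from the first, and for $\eta<D/2$ from the inequality $|\frac{\mathrm{d}}{\mathrm{d}t}\Theta(t)|\leqslant|\Theta(t)|/||t|-1|$.

Inequality (\ref{3.6}) is obvious if $|v\cdot\xi|\leqslant\tau$. Otherwise $\tau-|p|<|cm|$, so $\RE s^2\geqslant-2\tau|cm|=-|c|\,|\IM s^2|$. Then $|\arg s|\leqslant\frac\pi4+\frac12\arctan|c|\leqslant\frac\pi2-\frac{\pi\e}2$.
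\end{proof}

We introduce the weight $w(p):=\beta(p)\Theta(p/\tau)$, so that $0\leqslant w\leqslant\beta$, and put $\ff:=w^{1/2}f$, $\fg:=w^{1/2}g$. We normalize the solutions by
\begin{equation}\label{3.7}
\|a^{1/2}f\|^2+\|\E^{-h|m|/2}\ff\|^2=1 .
\end{equation}
By (\ref{2.2}) this implies $\|\E^{h|m|/2}\fg\|\leqslant1$.

\begin{lemma}\label{lm3.3}
We have $\|f\|+\|r\|+\|a^{1/2}g\|\to0$ and $\liminf\|\E^{-h|m|/4}\ff\|>0$.
\end{lemma}

\begin{proof}
The frequencies with $a>M$ contribute at most $1/M$ to $\|f\|^2$. If $a\leqslant M$, then by (\ref{3.1}) $|m|\leqslant M$ and $w\geqslant c(M)\tau$ for large $\tau$, so these frequencies contribute $\Odr(1/\tau)$. Hence $\|f\|\to0$, and the first claim follows from (\ref{2.2}).

If $\beta\geqslant a$, then (\ref{3.1}) gives $\beta/\tau\geqslant1/(4a)$, and so $w\geqslant\beta^2/(2\tau)\geqslant\beta/(8a)$. Therefore $|s|\lesssim a(1+w)$ for all $\xi$. The identities $\RE(\psi^j,\vp^j)=0$ now yield
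\begin{equation*}
\|a^{1/2}f\|^2\lesssim\sum_\xi|s|\E^{-ha}|\widehat f|^2+o(1)\lesssim\|\E^{-h|m|/4}\ff\|^2+o(1).
\end{equation*}
Together with (\ref{3.7}) this proves the second claim.
\end{proof}

Let $P_\pm$ be the projections onto the frequencies $\pm m>0$. Our main objects are the pairs $F^j=(F^j_+,F^j_-)$, where $F^j_\pm:=P_\pm\ff^j+P_\mp\fg^j$. Thus
\begin{equation}\label{3.8}
F_+^j+F_-^j=w^{1/2}(f^j+g^j),\qquad F_+^j-F_-^j=(\sgn m)\,w^{1/2}(f^j-g^j).
\end{equation}
In Sections 4--6 the index $j\in\{0,1\}$ is fixed and omitted.

\section{Energy inequality}

This section contains the inequality that will restrict the singularities at the edges.

\begin{lemma}\label{lm4.1}
For each non-negative $\vartheta\in C_0^\infty(\R^2)$,
\begin{equation*}
\liminf_{\tau\to+\infty}\int_{\R^2}\vartheta\,\IM\big(F_+\overline{F_-}\big)\di x'\geqslant0 .
\end{equation*}
\end{lemma}

\begin{proof}
By a partition of unity and periodicity we may assume that $\vartheta$ is supported in one of the chosen neighbourhoods $O$. Let $\chi_0$ be a Schwartz function on $\R$ with integral one and with Fourier transform supported in $(-\sigma_0,\sigma_0)$. We put
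\begin{equation*}
q(\xi):=\int_\R\Theta\Big(\frac{v\cdot\xi+t}{\tau}\Big)\chi_0(t)\di t .
\end{equation*}
Since $\Theta$ is bounded and holomorphic in the upper half-plane, the Paley--Wiener theorem shows that $q(\xi)$ is the value on $\E^{\iu\sigma v\cdot\xi}$ of a distribution in $\sigma$ supported in $[0,\sigma_0]$. By (\ref{3.4}) the function $q\vp\in W_{2,loc}^{1/2}$ therefore vanishes in $O\setminus\overline\om$. Its product with the periodization of $\vartheta$ belongs to $\mathfrak{B}(\om)$, and (\ref{2.1}) gives $\int\vartheta\,\psi\,\overline{q\vp}\di x'=0$. In view of (\ref{3.6}) it is thus sufficient to prove that the periodic distribution
\begin{equation*}
E:=\RE\big(\psi\,\overline{q\vp}\big)+2\IM\big(F_+\overline{F_-}\big)-|A^{1/2}f|^2
\end{equation*}
tends to zero. We shall show that the mean value $E_l$ of $E\E^{\iu l\cdot x'}$, $l\in\Gamma^*$, is $\Odr(\la l\ra^C)$ uniformly in $\tau$ and tends to zero for each $l$.

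We denote
\begin{equation*}
K(\xi,\xi'):=s\,\overline{q'}-\iu(\sgn m)(ww')^{1/2},\qquad K_1:=\tfrac12\big(K(\xi,\xi')+\overline{K(\xi',\xi)}\big)-(AA')^{1/2}.
\end{equation*}
By (\ref{3.5}) with $t=\pm p$ and $\eta=|m|$, the numbers $q'$, $\Theta(v\cdot\xi/\tau)$ and $\Theta(\pm p'/\tau)$ differ from $\Theta(\pm p/\tau)$ by $\Odr(\la l\ra^2|m|\rho^{-1}\nu(\rho))$. In particular, all of them are $\Odr(\la l\ra^2\nu(\rho))$. We also have $\beta|m|/\rho\lesssim a$. Lemma~\ref{lm3.1} then shows that $s\overline{q'}-\iu w\sgn m$, $w'-w$ and $A$ are $\Odr(\la l\ra^Ca\nu(\rho))$. Therefore,
\begin{equation}\label{4.1}
|K|+|K_1|\lesssim\la l\ra^C\big(a\nu(\rho)\big)^{1/2}\big(a'\nu(\rho')\big)^{1/2}.
\end{equation}

Since $2\IM(F_+\overline{F_-})=-\RE\big(\iu(F_+-F_-)\overline{(F_++F_-)}\big)$, it follows from (\ref{3.8}) that the sum of the first two terms in $E$ is the real part of
\begin{equation*}
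r\,\overline{q\vp}+\sum_{\xi,\xi'}K(\xi,\xi')(\widehat f-\widehat g)(\xi)\,\overline{(\widehat f+\widehat g)(\xi')}\,\E^{\iu(\xi-\xi')\cdot x'} .
\end{equation*}
By (\ref{4.1}), (\ref{3.7}) and Lemma~\ref{lm3.3} we obtain $E_l=\Odr(\la l\ra^C)$ and, for fixed $l$,
\begin{equation}\label{4.2}
E_l=\sum_\xi K_1(\xi,\xi+l)\widehat f(\xi)\overline{\widehat f(\xi+l)}+o(1).
\end{equation}

We fix $l$ and $M>2|l|$. By (\ref{4.1}) the part of (\ref{4.2}) with $\rho_+\leqslant M$ is bounded by a multiple of $\sum_{\rho_+\leqslant2M}a\nu(\rho)|\widehat f|^2$. Given $\eta>0$, the terms with $\rho\leqslant\eta\tau$ contribute at most $\eta^{\e/2}$ to this sum. In the other terms $a\leqslant C(M,\eta)$ by (\ref{3.2}), and $\|f\|\to0$. So this part tends to zero.

If $\rho_+>M$, then either $mm'>0$ or $|p|,|p'|\geqslant\tau$. In both cases the terms with $w$ disappear from $K_1$, and (\ref{3.3}) applies. Let $D:=||v\cdot\xi|-\tau|$. Then $\rho\lesssim\rho_++D$, and (\ref{3.2}), (\ref{3.5}) give, with constants depending on $l$,
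\begin{equation*}
|s|\,|q'-\Theta(v\cdot\xi/\tau)|\lesssim a\Big(1+\frac D{\rho_+}\Big)\frac{\nu(1+D)}{1+D}\lesssim a\big(\tau^{-\e/2}+M^{-1}\big).
\end{equation*}
The same holds with $q$ or $\Theta(v\cdot\xi'/\tau)$ in place of $q'$. Hence both $\frac12(s\overline{q'}+\overline{s'}q)$ and $A'$ differ from $A$ by $\Odr(a(\tau^{-\e/2}+M^{-1}))$, and $K_1$ obeys the same bound. By (\ref{3.7}) we get $\limsup|E_l|\leqslant C(l)/M$. Since $M$ is arbitrarily large, $E_l\to0$.
\end{proof}

\section{Growth of the Fourier coefficients}

In this section we prove that $\|\ff_m\|$ grows at most polynomially in $m$, uniformly in $\tau$. We first treat a one-dimensional problem. For $U=\sum U_m\E^{\iu mx_1}$ we put $\|U\|_{-1}^2:=\sum|m|^{-2}|U_m|^2$ and $S:=P_+-P_-$.

\begin{lemma}\label{lm5.1}
Given integers $J,N\geqslant1$, there are constants $\mathsf{K}\geqslant1$, $C$ with the following property. Let $\kappa=\pm1$ be a function on $\R/2\pi\Z$ which is locally constant outside at most $J$ points $t_k$, and let $0<\eta<1$. If $(1-\kappa)U$ and $(1+\kappa)\widetilde U$ vanish at distances greater than $\eta$ from these points, then
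\begin{equation*}
|U_m|\leqslant C|m|^{\mathsf{K}}B,\qquad B:=\sum_{|m'|\leqslant\mathsf{K}}|U_{m'}|+\|SU-\widetilde U\|_{-1}+\eta^N\|U\|_{-1}.
\end{equation*}
\end{lemma}

\begin{proof}
We put $n_k:=N+\frac52$ if $\kappa$ changes sign at $t_k$, and $n_k:=N+2$ otherwise. The number of sign changes is even, so $n:=\sum n_k$ is an integer. Let
\begin{equation*}
Q_+(x_1):=\prod_k\big(1-\E^{\iu(x_1-t_k)}\big)^{n_k},\qquad Q_-:=\kappa Q_+ .
\end{equation*}
The function $Q_+$ has only non-negative frequencies. The ratio $Q_+/(\E^{\iu nx_1}\overline{Q_+})$ is locally constant and changes sign together with $\kappa$. So $Q_-$ is a constant multiple of $\E^{\iu nx_1}\overline{Q_+}$ and has only frequencies not exceeding $n$. We have
\begin{equation*}
2(Q_+P_+U-Q_-P_-U)=(Q_+-Q_-)U+(Q_++Q_-)\widetilde U+(Q_++Q_-)(SU-\widetilde U).
\end{equation*}
The first two terms on the right are supported within distance $\eta$ of the points $t_k$. In them we may multiply $Q_\pm$ by a cut-off function of the $2\eta$-neighbourhood of these points, and the products have $C^1$ norms $\Odr(\eta^N)$. Hence the left-hand side has norm $\|\cdot\|_{-1}$ at most $CB$.

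It follows that the Fourier coefficients of $Q_+P_+U$ with $m>n$ are $\Odr(mB)$. Those with $0<m<n$ are $\Odr(B)$ if $\mathsf{K}\geqslant n$. The Taylor coefficients of $1/Q_+$ in the variable $t=\E^{\iu x_1}$ are majorized by those of $(1-t)^{-n}$. Multiplying the power series, we get $|U_m|\leqslant Cm^{n+2}B$ for $m>0$. The case $m<0$ follows by passing to $\overline U$, $-\overline{\widetilde U}$.
\end{proof}

To apply this lemma we localize in $x_2$ and $p$. Let $\delta:=\tau^{-\e/32}$ and $\chi\in C_0^\infty(-1,1)$, $2\pi\int|\chi|^2=1$. For $z=(y,p_0)\in\R^2$ we define
\begin{equation*}
\vp^z(x_1):=\delta^{-1/2}\int_\R\vp(x_1,y+t)\chi(t/\delta)\E^{-\iu p_0t}\di t .
\end{equation*}
Then, with $\widehat\chi(p):=\int\chi(t)\E^{-\iu pt}\di t$,
\begin{gather}
\vp_m^z=\delta^{1/2}\sum_p\widehat\vp(m,p)\E^{\iu py}\widehat\chi\big(\delta(p_0-p)\big),\label{5.1}
\\
\int_\R|\vp_m^z|^2\di p_0=\frac{2\pi}\delta\int_\R|\vp_m(y+t)|^2|\chi(t/\delta)|^2\di t.\label{5.2}
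\end{gather}
By $\int\cdot\di z$ we denote integration in $p_0$ combined with the mean over a period in $y$. For a multiplier $B(\xi,p_0)$, formula (\ref{5.1}) gives
\begin{equation}\label{5.3}
\int|(B\vp)_m^z|^2\di z=\sum_p|\widehat\vp(m,p)|^2\int_\R|B|^2\,\delta\,|\widehat\chi(\delta(p_0-p))|^2\di p_0 .
\end{equation}
In particular, $\int|\vp^z_m|^2\di z=\|\vp_m\|^2$. All multipliers used below satisfy $|B|\lesssim|m|(\tau\la p-p_0\ra)^C$. For them the region $|p-p_0|>\delta^{-2}$ contributes $\Odr(\tau^{-\infty})|m|^2\|\vp_m\|^2$ to (\ref{5.3}).

\begin{lemma}\label{lm5.2}
There is $\mathsf{K}$ such that
\begin{equation}\label{5.4}
\|\ff_m\|\lesssim|m|^{\mathsf{K}},\qquad\|\fg_m\|\lesssim|m|^{\mathsf{K}}\E^{-h|m|}.
\end{equation}
Let $\vartheta(x_1)$ be smooth and $2\pi$-antiperiodic, and let $I$ be a compact interval. If $\supp\vartheta\times I\subset\om$, put $\kappa:=1$; if $\supp\vartheta\times I\subset\R^2\setminus\overline\om$, put $\kappa:=-1$. In both cases
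\begin{equation}\label{5.5}
\int_0^{2\pi}(F_+-\kappa F_-)(x_1,\cdot)\,\vartheta(x_1)\di x_1\to0\quad\text{in}\quad L_2(I).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_0$, $w_0$ be the values of $\beta$, $w$ at $p_0$, and let $D:=\tau-|p_0|$. We put
\begin{equation*}
U^z:=w_0^{1/2}\vp^z,\qquad\widetilde U^z:=(\iu\beta_0)^{-1}w_0^{1/2}\psi^z\qquad\text{if}\quad D\geqslant\delta^{-8},
\end{equation*}
and $U^z=\widetilde U^z:=0$ otherwise. We claim that
\begin{equation}\label{5.6}
\int\Big(\|U^z-(F_++F_-)^z\|_{-1}^2+\|\widetilde U^z-(F_+-F_-)^z\|_{-1}^2\Big)\di z\to0 .
\end{equation}
The contribution of $r$ tends to zero by Lemma~\ref{lm3.3}. In view of (\ref{3.7}), (\ref{3.8}), (\ref{5.3}), it suffices to show that the multipliers acting on $f\pm g$ in (\ref{5.6}) are $o(1)|m|a^{1/2}$ for $|p-p_0|\leqslant\delta^{-2}$.

Let $D<\delta^{-8}$. Then either $w=0$, or $0<\tau-|p|<2\delta^{-8}$. In the latter case $\beta\lesssim a\rho/\rho_+\lesssim a\delta^{-8}$ and $\Theta(p/\tau)\lesssim\tau^{-\e/2}\delta^{-4}=\delta^{12}$. So $w\lesssim\delta^4a$.

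Let $D\geqslant\delta^{-8}$. Then $\beta/\beta_0$ and $w/w_0$ equal $1+\Odr(\delta^{-2}/D)$. Moreover, $\beta^2\asymp\tau D$, and (\ref{3.2}) gives $a\gtrsim(\tau/D)^{1/2}\asymp\beta/D$. Hence
\begin{equation*}
|w^{1/2}-w_0^{1/2}|^2\lesssim\beta\delta^{-4}D^{-2}\lesssim\delta^4a,\qquad|s-\iu\beta_0\sgn m|\lesssim\delta^{-2}a .
\end{equation*}
By (\ref{3.1}), $a/\beta\leqslant\tau|m|/\beta^2\lesssim\delta^8|m|$. Therefore $w_0\beta_0^{-2}|s-\iu\beta_0\sgn m|^2\lesssim\delta^4|m|a$, and (\ref{5.6}) is proved.

By (\ref{2.1}), $\vp=0$ outside $\overline\om$ and $\psi=0$ in $\om$. Lemma~\ref{lm2.1} shows that for each $z$ the pair $U^z$, $\widetilde U^z$ satisfies the assumptions of Lemma~\ref{lm5.1} with $\eta=C\delta^{1/2}$, the points $t_k$ being the centres of the covering intervals. By (\ref{5.6}), $SU^z-\widetilde U^z$ differs from $2S\fg^z$ by $o(1)$, so $\int\|SU^z-\widetilde U^z\|^2_{-1}\di z$ is bounded. By (\ref{3.7}) and (\ref{5.6}), $\int|U_m^z|^2\di z$ is bounded for each $m$, and $\int\|U^z\|_{-1}^2\di z\lesssim\tau$. We take $N\geqslant32/\e$, so that $\eta^{2N}\tau\lesssim1$. Then Lemma~\ref{lm5.1} gives $\int|U_m^z|^2\di z\lesssim|m|^{2\mathsf{K}}$. With (\ref{5.6}) and (\ref{2.2}) this proves (\ref{5.4}).

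Finally, let $y$ be in a small neighbourhood of $I$ and let $\tau$ be large. Then $\widetilde U^z$ (if $\kappa=1$) or $U^z$ (if $\kappa=-1$) vanishes near $\supp\vartheta$. So (\ref{5.5}) follows from (\ref{5.6}) and the identity (\ref{5.2}) applied to the function in (\ref{5.5}).
\end{proof}

By Lemma~\ref{lm3.3} and (\ref{5.4}),
\begin{equation}\label{5.7}
\text{there is no subsequence along which $\|\ff_m^j\|\to0$ for all $m$ and $j$.}
\end{equation}

\section{The limiting reflection law}

In this section we find the limiting relation between $F_+$ and $F_-$. For $y\in\R$ let $\kappa(x_1):=1$ if $(x_1,y)\in\om$, and $\kappa(x_1):=-1$ if $(x_1,y)\notin\overline\om$. The remaining values of $x_1$ are called \emph{edge points}; there are finitely many of them per period. Let $c_k(y)$, $k\in\Z$, be the Fourier coefficients of $(1+\kappa)/2$. For $\pm\IM\zeta>0$ we define
\begin{equation*}
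Y_+(y;\zeta):=-\exp\Big(\iu\pi\sum_{k\geqslant0}c_k(y)\E^{\iu k\zeta}\Big),\qquad Y_-(y;\zeta):=\exp\Big(-\iu\pi\sum_{k<0}c_k(y)\E^{\iu k\zeta}\Big).
\end{equation*}
On the real axis $Y_+=\kappa Y_-$ outside the edge points. An interval $(t',t'')$ on which $\kappa=1$ contributes to $Y_+$, up to a constant, the factor $(1-\E^{\iu(\zeta-t'')})^{1/2}(1-\E^{\iu(\zeta-t')})^{-1/2}$. So near an edge point $t$
\begin{equation}\label{6.1}
Y_+=(\zeta-t)^{\alpha}\cdot(\text{a holomorphic non-vanishing function}),\quad\alpha:=\frac{\kappa(t-0)-\kappa(t+0)}4 ,
\end{equation}
and $Y_-$ has the same form.

We write $Y_\pm=\sum_{\pm k\geqslant0}Y_k^\pm(y)\E^{\iu k\zeta}$. Since $|c_k|\leqslant1$, the Cauchy estimates give $|Y_k^\pm|\lesssim\E^{h|k|/4}$. Also $|Y_0^\pm|=1$. By Lemma~\ref{lm2.1} and dominated convergence the functions $c_k$ are continuous, and hence so are the $Y_k^\pm$. For $(\gamma_1,\gamma_2)\in\Gamma$ we have $Y_k^\pm(y+\gamma_2)=\E^{-\iu k\gamma_1}Y_k^\pm(y)$, so the continuity is uniform. For a pair $F=(F_+,F_-)$ of Fourier series in $x_1$ we denote
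\begin{equation*}
L_m(y;F):=\sum_{k\geqslant0}Y_k^+(y)F_{+,m-k}-\sum_{k\leqslant0}Y_k^-(y)F_{-,m-k}.
\end{equation*}
This is the difference of the $m$-th coefficients of $Y_+F_+$ and $Y_-F_-$. We put $R_m(y):=L_m(y;F(\cdot,y))$. The function $|R_m|$ is periodic, and $\|R_m\|\lesssim\E^{h|m|/4}$ by (\ref{5.4}).

\begin{lemma}\label{lm6.1}
Along a subsequence, for each $m$,
\begin{equation*}
\|R_m\|\to0,\qquad\int|L_m(y;F^z)|^2\di z\to0 .
\end{equation*}
\end{lemma}

\begin{proof}
The second claim follows from the first. Indeed, $L_m(y;F^z)-R_m^z\to0$ in $L_2(\mathrm{d}z)$ by Plancherel's identity in $p_0$, the uniform continuity of $Y_k^\pm$, and (\ref{5.4}).

We pass to a subsequence along which all products $u\overline{u'}$, where $u$, $u'$ are among the functions $\ff_m$, $\fg_m$, converge weakly as Radon measures on $\R$. By the Cauchy--Schwarz inequality the limits are absolutely continuous with respect to the locally finite measure
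\begin{equation*}
\mu:=\sum_m|m|^{-2\mathsf{K}-2}\big(\lim|\ff_m|^2+\E^{2h|m|}\lim|\fg_m|^2\big).
\end{equation*}
For $\mu$-a.e.\ $y$ their densities form a non-negative definite matrix. It is the Gram matrix of vectors $\mathbf{f}_m(y)$, $\mathbf{g}_m(y)$ in a Hilbert space, and $\|\mathbf{f}_m\|\leqslant|m|^{\mathsf{K}+1}$, $\|\mathbf{g}_m\|\leqslant|m|^{\mathsf{K}+1}\E^{-h|m|}$. The functions
\begin{equation*}
\bF_\pm(\zeta):=\sum_{\pm m>0}\mathbf{f}_m\E^{\iu m\zeta}+\sum_{\pm m<0}\mathbf{g}_m\E^{\iu m\zeta}
\end{equation*}
are holomorphic for $0<\pm\IM\zeta<h$ and grow at most as a power of $|\IM\zeta|^{-1}$ near the real axis.

The series defining $R_m$ converges uniformly in $\tau$ by (\ref{5.4}), so $|R_m|^2\to\|L_m(y;\bF)\|^2\mu$. It is therefore sufficient to prove that for $\mu$-a.e.\ $y$ the function
\begin{equation*}
\Phi(\zeta):=Y_\pm(y;\zeta)\bF_\pm(\zeta),\qquad0<\pm\IM\zeta<h,
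\end{equation*}
extends holomorphically to the strip $|\IM\zeta|<h$.

We apply (\ref{5.5}) to the intervals $I$ with rational ends and to a countable dense set of test functions on each rational arc. It shows that for $\mu$-a.e.\ $y$ the boundary values satisfy $\bF_+=\kappa\bF_-$ outside the edge points, in the sense of distributions. By the Painlev\'e theorem for distributions, $\bF_+$ and $\kappa\bF_-$ continue each other holomorphically across each interval between edge points. So $\Phi$ is holomorphic outside the edge points.

Near an edge point $t$ we have $\|\Phi\|\leqslant C|\IM\zeta|^{-N}$ for some integer $N$. This implies that $t$ is at most a pole. Indeed, for real $x$ close to $t$ and $\eta:=|x-t|/2$, the function $((\zeta-x)^2-\eta^2)^N\Phi$ is bounded by $C(2\eta)^N$ on the circle $|\zeta-x|=\eta$. So $\|\Phi\|\leqslant C'\eta^{-N}$ for $|\zeta-x|\leqslant\eta/2$. Outside these discs $|\IM\zeta|\asymp|\zeta-t|$, and thus $\|\Phi\|\leqslant C''|\zeta-t|^{-N}$ near $t$.

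To exclude the poles we introduce the scalar holomorphic function
\begin{equation*}
W(\zeta):=\big(\bF_+(\zeta),\bF_-(\overline\zeta)\big)=\sum_{k\in\Z}W_k\E^{\iu k\zeta},\qquad W_k=\sum_m(\bF_{+,m+k},\bF_{-,m}),
\end{equation*}
where $0<\IM\zeta<h$. Only finitely many terms of $W_k$ contain no $\mathbf{g}$. So by (\ref{5.4}) the measure $W_k\mu$ is the limit of the $k$-th Fourier coefficient of $F_+\overline{F_-}$ with respect to $x_1$. By a partition of unity in $x_1$, Lemma~\ref{lm4.1} applies on the cylinder $(\R/2\pi\Z)\times\R$ to products of non-negative trigonometric polynomials in $x_1$ and non-negative test functions of $x_2$. Taking a countable dense set of polynomials, we conclude that for $\mu$-a.e.\ $y$
\begin{equation}\label{6.2}
\IM W(x_1+\iu0)\quad\text{is a non-negative measure.}
\end{equation}

Suppose that $\Phi$ has a pole of order $n\geqslant1$ at $t$. By (\ref{6.1}), $\bF_+=(\zeta-t)^{-n-\alpha}\mathbf{G}(\zeta)$, where $\mathbf{G}$ is holomorphic at $t$ and $\mathbf{G}(t)\neq0$. On the real axis to the right of $t$ we have $W=\kappa(t+0)\|\bF_+\|^2$. By analytic continuation,
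\begin{equation*}
W(\zeta)=\kappa(t+0)\,(\zeta-t)^{-2n-2\alpha}\big(\mathbf{G}(\zeta),\mathbf{G}(\overline\zeta)\big).
\end{equation*}
Thus $W$ has a pole of order $2n+2\alpha\geqslant1$, with real Laurent coefficients. If the order exceeds one, then $\IM W(x_1+\iu0)$ contains a derivative of the Dirac measure at $t$. If the order is one, then $\alpha=-\frac12$ and $\kappa(t+0)=1$, so $\IM W(x_1+\iu0)$ has the negative mass $-\pi\|\mathbf{G}(t)\|^2$ at $t$. Both cases contradict (\ref{6.2}).
\end{proof}

\section{Absence of degenerate bands}

We can now prove the theorems. Except in Theorem~\ref{th3}(ii), we argue by contradiction: we take the solutions given by Lemma~\ref{lm2.2}, normalize them by (\ref{3.7}), and pass to a subsequence for which Lemma~\ref{lm6.1} holds for both $j$. The objects $Y_\pm$, $L_m$, $R_m$ associated with $\om_j$ carry the superscript $j$.

\begin{proof}[Proof of Theorem~\ref{th1}]
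For $m>0$ the function $R_m^j$ is the sum of $Y_0^{+,j}\ff_m^j$, of terms containing $\ff_{m'}^j$ with $0<m'<m$, and of terms containing $\fg^j$. The case $m<0$ is similar. If all $\fg_m^j$ tended to zero, then by induction so would all $\ff_m^j$, contrary to (\ref{5.7}). So along a subsequence $\|\fg_{m_*}^{j_*}\|$ is bounded away from zero for some $m_*$, $j_*$.

By (\ref{3.2}), $a^2\gtrsim\min\{\tau,\eta^{-1}\}$ for $|p|\geqslant(1-2\eta)\tau$. By (\ref{2.2}), these frequencies contribute little to $\fg_{m_*}^{j_*}$ if $\eta$ is small. Hence we can fix $\eta>0$ such that
\begin{equation}\label{7.1}
\int_\Omega|(\fg_{m_*}^{j_*})^z|^2\di z\geqslant c>0,\qquad\Omega:=\{z:|p_0|\leqslant(1-\eta)\tau\}.
\end{equation}

For $z\in\Omega$ we put $T:=h\tau/\beta(p_0)$ and $\ell:=hp_0/\beta(p_0)$. These numbers are bounded, and $T\geqslant h$. For fixed $m$ and $|p-p_0|\leqslant\delta^{-2}$ Taylor's formula gives
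\begin{equation*}
hs=\iu h\beta(p)\sgn m+\frac{h\tau|m|}{\beta(p)}+o(1)=\iu(\tau T-\ell p)\sgn m+T|m|+o(1).
\end{equation*}
Since $\fg^j=\E^{-hs}\ff^{1-j}$, formulas (\ref{5.1}), (\ref{5.3}) imply that
\begin{equation}\label{7.2}
(\fg_m^j)^{(y,p_0)}=\E^{-T|m|\mp\iu\tau T}(\ff_m^{1-j})^{(y\pm\ell,p_0)}+o(1)\quad\text{in }L_2(\Omega),\qquad\pm m>0 .
\end{equation}
We now follow the successive reflections. For $n\in\Z$ we define
\begin{equation*}
\cF_\pm^n(z):=\E^{\iu n\tau T}(F_\pm^n)^{(y-n\ell,p_0)},
\end{equation*}
where the superscripts of $F$, $Y$ and $L$ are taken modulo two. By (\ref{7.2}) and Lemma~\ref{lm6.1}, each of the countably many functions
\begin{equation}\label{7.3}
\cF_{-,m}^{n+1}-\E^{-Tm}\cF_{+,m}^n,\qquad L_m^n(y-n\ell;\cF^n)
\end{equation}
tends to zero in $L_2(\Omega)$. We enumerate them as $E_1,E_2,\ldots$ and choose integers $N_\tau\to\infty$ so slowly that $N_\tau\sum_{i\leqslant N_\tau}\int_\Omega|E_i|^2\di z\leqslant1$. By (\ref{5.4}) the function
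\begin{equation*}
G(z):=\sum_{n,m}\frac{|\cF_{\sgn m,m}^n|^2+\E^{2h|m|}|\cF_{-\sgn m,m}^n|^2}{\la n\ra^2|m|^{2\mathsf{K}+2}}+N_\tau\sum_{i\leqslant N_\tau}|E_i|^2
\end{equation*}
has a bounded integral over $\Omega$. In view of (\ref{7.1}) there is a point $z_\tau\in\Omega$, with $y$ in a fixed period, at which $G<C|(\fg_{m_*}^{j_*})^z|^2$.

We divide all the numbers $\cF^n_{\pm,m}(z_\tau)$ by $|(\fg_{m_*}^{j_*})^{z_\tau}|$. Since the phase factors are unimodular and $\mathrm{d}z$ is invariant under shifts in $y$, we may assume here that $j_*=0$, interchanging the faces if necessary; then one fixed number among them has modulus one. We pass to a subsequence along which all these numbers and $y$, $\ell$, $T$ converge, and keep the same notation for the limits. The limits $\cF^n_{\pm,m}$ are not all zero, they are $\Odr(\la n\ra|m|^{\mathsf{K}+1})$, and all the expressions (\ref{7.3}) vanish for them. The passage to the limit in $L_m^n$ is justified by the exponential weight in $G$.

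The vanishing of the first expression in (\ref{7.3}) allows us to define
\begin{equation*}
\cF(\zeta):=\sum_m\cF_{+,m}^n\E^{\iu m(\zeta-\iu nT)}=\sum_m\cF_{-,m}^{n+1}\E^{\iu m(\zeta-\iu(n+1)T)},\quad nT<\IM\zeta<(n+1)T .
\end{equation*}
Using the first form for $m>0$ and the second for $m<0$, we see that $\cF$ is holomorphic in each strip and is $\Odr(\la n\ra)$ on the line $\IM\zeta=(n+\frac12)T$. We put
\begin{equation*}
\mathcal{Y}_n(\zeta):=Y_\pm^n(y-n\ell;\zeta-\iu nT),\qquad\pm(\IM\zeta-nT)>0 .
\end{equation*}
The vanishing of the second expression in (\ref{7.3}) means that $\mathcal{Y}_n\cF$ has the same Fourier series on both sides of the line $\IM\zeta=nT$. So it extends holomorphically across this line.

For $n<0$ we divide $\mathcal{Y}_n$ by its unimodular limit at $+\iu\infty$; for $n\geqslant0$ we note that its limit at $-\iu\infty$ is one. The limits are approached exponentially, uniformly in $n$. Hence the product $\mathcal{Y}:=\prod_n\mathcal{Y}_n$ converges, has no zeros in the open strips, and is uniformly bounded on their middle lines.

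The function $\mathcal{Y}\cF$ is entire and $2\pi$-antiperiodic, and it is $\Odr(\la n\ra)$ on the middle lines. Its Fourier coefficients $C_m$ therefore satisfy
\begin{equation*}
|C_m|\E^{-m(n+1/2)T}\leqslant C\la n\ra\qquad\text{for all}\quad n\in\Z .
\end{equation*}
Since $m\neq0$, they all vanish. Thus $\cF=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Here $\fg^j=-\E^{-hs}\ff^j$. So (\ref{7.2}) holds with $\ff^j$ in place of $\ff^{1-j}$ and $\tau T+\pi$ in place of $\tau T$. The preceding proof applies with this change of phase and with all superscripts of $F$, $Y$, $L$ equal to $j_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
(i) After the dilation $h=4\pi d/|\gamma|$. We put $b:=(1-\E^{-h/2})/4$. For $k\neq0$ we have $|c_k|\leqslant\min\{\theta(\gamma),1/\pi\}$, so (\ref{1.1}) gives
\begin{equation*}
\pi\sum_{k\geqslant1}|c_k|\E^{-kh/2}\leqslant\frac{\sinh^2(h/4)}{\E^{h/2}-1}=b .
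\end{equation*}
Hence, for both $j$, on the lines $\IM\zeta=\pm h/2$ we have $\E^{-b}\leqslant|Y_\pm|\leqslant\E^b$ and $|Y_\pm-Y_0^\pm|\leqslant\E^b-1$. By the definition of $R_m$, with $j$ omitted,
\begin{equation*}
Y_+P_+\ff=P_+\big(Y_-P_+\fg\big)-P_+\big((Y_+-Y_0^+)P_-\fg\big)+\sum_{m>0}R_m\E^{\iu m\zeta}.
\end{equation*}
We take the mean square on the line $\IM\zeta=h/2$ and over a period in $y$. The last term tends to zero by Lemma~\ref{lm6.1} and the bound $\|R_m\|\lesssim\E^{h|m|/4}$. The first term on the right has only frequencies $m\geqslant\frac12$, so its norm is at most $\E^{-h/2}$ times the norm of $Y_-P_+\fg$ on the line $\IM\zeta=-h/2$. Thus
\begin{equation*}
\|\E^{-h|m|/2}P_+\ff\|\leqslant\E^{2b-h/2}\|\E^{h|m|/2}P_+\fg\|+\E^b(\E^b-1)\|\E^{h|m|/2}P_-\fg\|+o(1).
\end{equation*}
The same is true with $P_+$ and $P_-$ interchanged. Combining these inequalities for $j=0,1$ and using (\ref{2.2}), we obtain
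\begin{equation*}
\|\E^{-h|m|/2}\ff\|\leqslant Q\|\E^{h|m|/2}\fg\|+o(1)\leqslant Q\|\E^{-h|m|/2}\ff\|+o(1),
\end{equation*}
where $Q:=\E^{2b-h/2}+\E^{2b}-\E^b=2\E^{2b}(1-2b)-\E^b<1$. This contradicts (\ref{5.7}).

(ii) We return to the original scale and fix $d_0\in(0,\pi)$. Let $\phi\in C^\infty[-\pi,\pi]$ satisfy $\phi(-\pi)=1$, $\phi=0$ on $[0,\pi]$, and $-(\pi-d_0)^{-1}<\phi'\leqslant0$. For each real $k$, the unitary change of variable $x_3=t+(\pi-d)\phi(t)$ turns the fibre operator of $\mathcal{H}_{\om,d}$ into a self-adjoint holomorphic family of type (B) in $d\in[d_0,\pi]$, with compact resolvent. Its eigenvalues can be enumerated as functions $\lambda_n(d,k)$ that are real analytic in $d$ on this interval \cite[Ch.~VII, Th.~3.9 and Rem.~4.22]{Ka}.

Suppose that for uncountably many $d\in[d_0,\pi]$ the fibre operators have a common eigenvalue. Then there is $n$ such that $\lambda_n(d,0)$ is a common eigenvalue for uncountably many $d$. For each $k$, some branch $\lambda_{n'}(d,k)$ coincides with $\lambda_n(d,0)$ on an uncountable set, and hence identically. So $\lambda_n(\pi,0)$ is an eigenvalue of all fibres of $\mathcal{H}_{\om,\pi}$, contrary to Theorem~\ref{th2}. Since $d_0$ is arbitrary, the proof is complete.
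\end{proof}

\end{document}
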